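\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the R\'enyi variational formulas\\ for risk-sensitive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the variational formulas of Atar, Chowdhary and Dupuis, which relate exponential integrals under two probability measures through R\'enyi divergence. After a constant has been added to the cost, both formulas and the uniqueness of both optimizers follow from the sign of one derivative. The same computation serves for every order, positive or negative, on any measurable space and without absolute continuity. It does not appeal to the inequalities of H\"older or Jensen, to relative entropy duality, or to the nonnegativity of R\'enyi divergence.
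\end{abstract}

\section{Introduction}\label{sec1}

When the performance of a stochastic system is governed by rare events, a small error in the model can cause a large relative error in a prediction. One therefore wants bounds that carry a computation from a nominal model over to nearby ones. For the ordinary expectation of a bounded cost $g$, such bounds come from the classical formula
\begin{equation}\label{gibbs}
\log\int_S e^{g}d\nu=\sup_{\theta}\Big[\int_S g\,d\theta-R(\theta\Vert\nu)\Big],
\end{equation}
in which $R$ is relative entropy \cite{DE}. Atar, Chowdhary and Dupuis \cite[Theorem 2.1]{ACD} found the counterpart for \emph{risk-sensitive} functionals, that is, for exponential integrals; a special case had appeared in \cite{DT}. Their theorem amounts to the inequality
\begin{equation}\label{ineq}
\frac1\beta\log\int_S e^{\beta g}d\nu\le\frac1\gamma\log\int_S e^{\gamma g}d\theta+\frac1{\gamma-\beta}R_{\frac\gamma{\gamma-\beta}}(\nu\Vert\theta)
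\end{equation}
for nonzero $\beta<\gamma$, where $R_\alpha$ is R\'enyi divergence, together with a description of all cases of equality.

The purpose of this paper is to derive that theorem from the observation that, for $p,q>0$, the function
\begin{equation}\label{scalar}
t\mapsto\frac{p\,e^{\beta t}}{\beta}-\frac{q\,e^{\gamma t}}{\gamma}
\end{equation}
first increases and then decreases. Differentiation removes the denominators, so the signs of $\beta$ and $\gamma$ play no part in this, and one argument covers all orders. The maximum value is a constant multiple of the integrand that defines R\'enyi divergence, and the equation for the maximizer is the formula for the optimal measure.

Several proofs are already known. The original one \cite{ACD} reduces to positive orders $\alpha$ and then gives two arguments by H\"older's inequality, one for $\alpha>1$ and one for $\alpha<1$, each with its own analysis of equality. Liu, Courtade, Cuff and Verd\'u \cite[Section III-A]{LCCV1} obtain the inequality for $\alpha>1$ by duality from an inequality for relative entropy. Anantharam \cite{Ana} reaches all orders by combining \eqref{gibbs} with a representation of $R_\alpha$ through relative entropies, established in three ranges of $\alpha$. A proof by Liu and Verd\'u from the nonnegativity of R\'enyi divergence is announced in \cite[Section IV]{LCCV2}, and an argument of that kind solves a related problem on finite sets in \cite[Theorem 1]{BLP}. As Section \ref{sec31} shows, nonnegativity with its equality case is the theorem itself up to a change of variables, so on that route the inequality still has to be proved. The dual formula, in which one optimizes over $g$, is treated in \cite[Theorem 3.1]{BDKRW} and \cite[Lemma 2.2]{EGI}. We have not seen the announced proof or the proof in \cite{EGI}.

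The closest earlier argument is that of Berta, Fawzi and Tomamichel \cite[Lemma 3]{BFT}. They prove a finite-dimensional quantum version of the dual formula by optimizing term by term and then rescaling, and their rescaling is the normalization used below. They separate $0<\alpha<1$ from $\alpha>1$, using the arithmetic--geometric mean inequality in one range and Bernoulli's inequality in the other. Birrell, Katsoulakis and Pantazis \cite{BKP} similarly rescale the variational formula for $f$-divergences. The underlying device is classical: maximizing \eqref{scalar} gives Young's inequality and its reversed forms, and such a one-variable optimization is a known way to prove H\"older's inequality \cite{Mal}. We claim none of these ingredients as new. Our contribution is to arrange them so that a single elementary step proves the whole theorem, including negative orders, singular measures and uniqueness. The reductions, the parallel arguments for different orders and the separate treatment of the optimizers all become unnecessary.

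Section \ref{sec2} contains the definitions, the theorem and the robust bounds that go with it. Section \ref{sec3} discusses two basic special cases. The proofs are in Section \ref{sec4}, which does not depend on Section \ref{sec3}.

\section{R\'enyi divergence and risk-sensitive functionals}\label{sec2}

\subsection{Definition of R\'enyi divergence}

Write $\mathcal P$ for the probability measures on a measurable space $(S,\mathcal F)$. Given $\nu,\theta\in\mathcal P$, let $p$ and $q$ be their densities with respect to $\mu=\nu+\theta$, chosen so that $p,q\ge0$ and $p+q=1$ everywhere. For $\alpha\in\mathbb R\setminus\{0,1\}$, set
\begin{equation}\label{def}
R_\alpha(\nu\Vert\theta)\doteq\frac1{\alpha(\alpha-1)}\log\int_S p^{\alpha}q^{1-\alpha}d\mu .
\end{equation}
Here $0^s$ is $0$ for $s>0$ and $\infty$ for $s<0$, while $\log0=-\infty$ and $\log\infty=\infty$. Since $p$ and $q$ never vanish together, the product $0\cdot\infty$ does not occur in the integrand.

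This is the definition of \cite{ACD} written as one formula, as in \cite[Remark 1]{Ana}. For $\alpha>0$, the integral in \cite{ACD} is restricted to $\{pq>0\}$, and the divergence is declared infinite if $\alpha>1$ and $\nu\not\ll\theta$. Off $\{pq>0\}$ our integrand is zero, except that for $\alpha>1$ it is infinite on $\{q=0\}$, a set that is $\mu$-null exactly when $\nu\ll\theta$. So the definitions agree for $\alpha>0$. Negative orders are defined in \cite{ACD} by $R_\alpha(\nu\Vert\theta)=R_{1-\alpha}(\theta\Vert\nu)$, which \eqref{def} satisfies.

\subsection{Variational representations and robust bounds}

The following is \cite[Theorem 2.1]{ACD}.

\begin{theorem}\label{th1}
Suppose that $\beta<\gamma$ are nonzero real numbers, $\nu\in\mathcal P$, and $g:S\to\mathbb R$ is bounded and measurable. Then
\begin{align}
\frac1\beta\log\int_S e^{\beta g}d\nu&=\inf_{\theta\in\mathcal P}\Big[\frac1\gamma\log\int_S e^{\gamma g}d\theta+\frac1{\gamma-\beta}R_{\frac\gamma{\gamma-\beta}}(\nu\Vert\theta)\Big],\label{inf}\\
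\frac1\gamma\log\int_S e^{\gamma g}d\nu&=\sup_{\theta\in\mathcal P}\Big[\frac1\beta\log\int_S e^{\beta g}d\theta-\frac1{\gamma-\beta}R_{\frac\gamma{\gamma-\beta}}(\theta\Vert\nu)\Big].\label{sup}
\end{align}
Each problem has exactly one optimizer. It is the probability measure proportional to $e^{-(\gamma-\beta)g}d\nu$ in \eqref{inf}, and the one proportional to $e^{(\gamma-\beta)g}d\nu$ in \eqref{sup}.
\end{theorem}

\begin{remark}\label{rem}
The proof shows that \eqref{ineq} holds for every measurable $g:S\to\mathbb R$ for which its two exponential integrals are finite, with equality if and only if the measures $e^{\beta g}d\nu$ and $e^{\gamma g}d\theta$ are proportional.
\end{remark}

For this reason the robust bounds of \cite[Corollary 2.4]{ACD} can be obtained without truncating $g$.

\begin{corollary}\label{cor}
Let $\nu,\theta\in\mathcal P$ and let $g:S\to\mathbb R$ be measurable. Then
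\begin{align}
\frac1{\alpha-1}\log\int_S e^{(\alpha-1)g}d\theta&\le\frac1\alpha\log\int_S e^{\alpha g}d\nu+R_\alpha(\theta\Vert\nu),&&\alpha>1,\label{upper}\\
\frac1{\alpha-1}\log\int_S e^{(\alpha-1)g}d\theta&\ge\frac1{\alpha-2}\log\int_S e^{(\alpha-2)g}d\nu-R_{\alpha-1}(\nu\Vert\theta),&&\alpha>2,\label{lower}
\end{align}
with the convention $\infty-\infty=-\infty$ in \eqref{lower}.
\end{corollary}

\section{Elementary special cases}\label{sec3}

\subsection{Nonnegativity of R\'enyi divergence}\label{sec31}

With $g=0$, $\beta=\alpha-1$ and $\gamma=\alpha$, Theorem \ref{th1} says that $R_\alpha(\nu\Vert\theta)\ge0$, with equality if and only if $\nu=\theta$. Here this fact is a consequence of the proof.

Conversely, this case contains the general one. Let $\alpha=\gamma/(\gamma-\beta)$, and let $\tilde\nu,\tilde\theta\in\mathcal P$ be proportional to $e^{\beta g}d\nu$ and $e^{\gamma g}d\theta$. The integrand in \eqref{def} is homogeneous of degree one in $(p,q)$, so $R_\alpha(\tilde\nu\Vert\tilde\theta)$ can be computed from densities with respect to $\nu+\theta$. Since $\alpha\beta+(1-\alpha)\gamma=0$, the exponential factors cancel, and
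\[
\frac{R_\alpha(\tilde\nu\Vert\tilde\theta)}{\gamma-\beta}
=\frac{R_\alpha(\nu\Vert\theta)}{\gamma-\beta}+\frac1\gamma\log\int_S e^{\gamma g}d\theta-\frac1\beta\log\int_S e^{\beta g}d\nu .
\]
Thus \eqref{ineq} is precisely the assertion $R_\alpha(\tilde\nu\Vert\tilde\theta)\ge0$, which is why we do not quote nonnegativity in Section \ref{sec4}.

\subsection{Relative entropy}

In the limiting case $\beta=0$, $\gamma=1$, the method reduces to a familiar proof of \eqref{gibbs} (compare \cite[Lemma 1]{BFT}). Add a constant to $g$ so that $\int_S e^gd\theta=1$. The function $pt-qe^t$ has supremum $p\log(p/q)-p$, read as $0$ if $p=0$ and as $\infty$ if $q=0$, and attains it exactly when $p=qe^t$. Setting $t=g$ and integrating against $\mu$ gives $\int_S g\,d\nu\le R(\nu\Vert\theta)$, with equality exactly when $d\nu=e^gd\theta$. This is \eqref{gibbs} with the names of the measures exchanged.

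\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec4}

\noindent\textbf{Proof of Theorem \ref{th1}.}
It is enough to show, for all $\nu,\theta\in\mathcal P$, that \eqref{ineq} holds, with equality if and only if $e^{\beta g}d\nu$ and $e^{\gamma g}d\theta$ are proportional. Read with the first measure fixed, this is \eqref{inf} with its unique minimizer. Read with the second fixed, it is \eqref{sup} with its unique maximizer.

Put $\alpha=\frac{\gamma}{\gamma-\beta}$, $\kappa=\frac1\beta-\frac1\gamma=\frac1{(\gamma-\beta)\alpha(\alpha-1)}$, and
\[
A=\int_S e^{\beta g}d\nu,\qquad B=\int_S e^{\gamma g}d\theta,\qquad H=\int_S p^\alpha q^{1-\alpha}d\mu .
\]
Adding a constant $c$ to $g$ adds $c$ to both sides of \eqref{ineq}, does not affect proportionality, and multiplies $B/A$ by $e^{(\gamma-\beta)c}$. We may therefore assume $A=B$. Then \eqref{ineq} reads $\kappa\log A\le\kappa\log H$. As $\log$ is strictly increasing on $[0,\infty]$, this is equivalent to $\kappa A\le\kappa H$, with the same cases of equality.

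We claim that at every point of $S$ and for every real $t$,
\begin{equation}\label{key}
\frac{p\,e^{\beta t}}\beta-\frac{q\,e^{\gamma t}}\gamma\le\kappa\,p^\alpha q^{1-\alpha},
\qquad\text{with equality iff }\ p\,e^{\beta t}=q\,e^{\gamma t}.
\end{equation}
If $pq>0$, the derivative $pe^{\beta t}-qe^{\gamma t}$ of the left side passes from positive to negative at its only zero, where $e^{(\gamma-\beta)t}=p/q$. There $pe^{\beta t}=qe^{\gamma t}=p^\alpha q^{1-\alpha}$, which gives \eqref{key}. If $pq=0$, the inequality is strict, as required: the right side is $+\infty$ when $q=0<\beta$ or $\gamma<0=p$, and otherwise it is $0$ while the left side is negative.

Now set $t=g$ in \eqref{key} and integrate against $\mu$. The left side has the finite integral $A/\beta-B/\gamma=\kappa A$. Hence $\kappa A\le\kappa H$, with equality if and only if $pe^{\beta g}=qe^{\gamma g}$ $\mu$-a.e., that is, $e^{\beta g}d\nu=e^{\gamma g}d\theta$. These two measures have the same mass, so they are equal if and only if they are proportional. \hfill$\square$

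\bigskip

Boundedness of $g$ entered the proof of \eqref{ineq} and its equality case only through $A,B<\infty$, which justifies Remark \ref{rem}.

\bigskip

\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $\alpha>1$ and take $\beta=\alpha-1$, $\gamma=\alpha$, so that $\beta$, $\gamma$ and $\kappa$ are positive. Note that $B>0$ and, by the theorem with $g=0$, that $R_\alpha\ge0$. If $B$ or $H$ is infinite, the right side of \eqref{ineq} is therefore $+\infty$. Otherwise \eqref{key} gives $A/\beta\le B/\gamma+\kappa H<\infty$, and Remark \ref{rem} applies. So \eqref{ineq} holds for these $\beta,\gamma$ and every measurable $g$. Exchanging $\nu$ and $\theta$ gives \eqref{upper}. Replacing $\alpha$ by $\alpha-1$ instead gives \eqref{lower} when $R_{\alpha-1}(\nu\Vert\theta)$ is finite, and when it is infinite the right side of \eqref{lower} is $-\infty$. \hfill$\square$

\end{document}
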